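\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\modal}{\mathord{\bigcirc}}
\newcommand{\shape}{\mathord{\smallint}}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\defeq}{:\equiv}

\title{Modal $\infty$-categories}
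\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a modality $\modal$ in homotopy type theory we define a $\modal$-category to be a reflexive graph with modal hom types that is idempotent up to $\modal$-equivalence. This is a property of the graph, and it mentions no composition. We show that in every $\infty$-topos such a graph extends uniquely to a Segal object, and that maps of graphs are the same as functors. If some $\modal$-connected type has two distinct points, then every complete internal $\infty$-category with modal hom types is of this kind. This leads to a finite definition of small $(\infty,1)$-categories with modal hom types, which denotes exactly the corresponding complete Segal objects. Inside type theory we prove an adjoint functor theorem, and we prove that every ordinary category with modal hom sets has a unique category of coherent diagrams of modal types. We end with applications to real-cohesive homotopy type theory, where we obtain simplicial discrete types, their realizations, and the category of $\infty$-categories without further axioms.
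\end{abstract}

\maketitle

\section{Introduction}

Structures with infinitely many coherence laws cannot be written down directly in homotopy type theory. The main example is the notion of $(\infty,1)$-category, and semisimplicial types have been the usual test case. The established remedies change the theory. Two-level type theory adds a strict equality \cite{ACKS}, and displayed type theory adds new modes \cite{KS}. Simplicial type theory treats $\infty$-categories synthetically \cite{RS}, and its category of categories is constructed with further modalities and axioms \cite{GWB}.

The modal descent theorem of Cherubini and Rijke \cite{CR} suggests another route. It identifies the modal families over $\modal A$ with the $\modal$-\'etale families over $A$. If $\modal$ is the shape modality, the former are local systems, with transport along paths and all its coherences. The latter are just families with a property. In this article we show that the same happens when $\modal A$ is replaced by an $\infty$-category, and that the $\infty$-category itself becomes a graph with a property.

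We call a reflexive graph with modal hom types a \emph{$\modal$-category} if the two maps
\[
\hom(x,y)\rightrightarrows \sum_{z}\hom(x,z)\times\hom(z,y)
\]
that insert an identity arrow are $\modal$-equivalences. Our first main result is Theorem~\ref{thm:segal}: in any $\infty$-topos, the $\modal$-categories and their maps of graphs form a full subcategory of the Segal objects. Examples are plentiful when $\modal$ \emph{has an interval}, that is, a $\modal$-connected type with two distinct points. Then every complete or cocomplete internal $\infty$-category with modal hom types is a $\modal$-category (Proposition~\ref{prp:complete}). It is therefore determined by its objects, arrows and identities.

A small $\infty$-category is rarely idempotent, but it is determined by its category of presheaves, which is. We accordingly \emph{define} a small $\infty$-category as a cocomplete $\modal$-category with a family of atomic generators (Definition~\ref{defn:small}). No recursion on dimension occurs in this definition. Our second main result, Theorem~\ref{thm:small}, says that it is correct in every $\infty$-topos: it denotes the space of small complete Segal objects with modal hom objects.

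The third main result is proved inside type theory. Theorem~\ref{thm:unique} states that for any ordinary category $K$ with modal hom sets, the type of presheaf categories on $K$ is contractible. So the problem of defining coherent $K$-diagrams of modal types has a specification that is a single type, and it has exactly one solution. The category $K$ need not be inverse or Reedy. In Section~\ref{sec:cohesion} we take $K=\Delta$ in real-cohesive homotopy type theory \cite{Shu18}, and we obtain the category of $\infty$-categories.

The closest earlier work is that of Lord \cite{Lor} and Aberl\'e \cite{Abe}; for Lord's results we rely on the account in \cite[Section 3.3]{Abe}. Lord assumes that every map from the universe to a small type is constant. For wild categories whose types of factorizations are orthogonal to the small types, Lord proves that transformations are natural, that maps of reflexive graphs preserve composition, and that $k$-fold composition is unique. Lord also shows that the discrete types satisfy the axiom under sufficient cohesion. The interpolation along a proposition in Theorem~\ref{thm:families} is Lord's, and the corresponding parts of Corollary~\ref{cor:composition} and Proposition~\ref{prp:functor} are versions of these results. Automatic naturality goes back at least to \cite{FRR}. From Lord's axiom Aberl\'e constructs $\infty$-semicategories and semisimplicial types by recursion on dimension, checks in two-level type theory that each stage is the expected one, and reports related constructions by Buchholtz. Aberl\'e's structures have no units or degeneracies. To our knowledge the definition by idempotence and the three main results are new.

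Every result below concerns categories with modal hom types. We do not solve the coherence problem for arbitrary types: under excluded middle, the modal types of a modality with an interval are propositions. On the other hand, every $\infty$-topos occurs as the category of modal objects of a model (Remark~\ref{rmk:base}).

\section{Preliminaries}

Sections 2--5 are written in the type theory of \cite{UFP}, with cumulative univalent universes $\VV:\UU:\UU^+$, pushouts and propositional truncations. Types in $\UU$ are called \emph{small}, and $\Prop$ is the type of propositions in $\VV$. We fix a modality $\modal$ with unit $\eta$ that is defined compatibly on all universes, such as nullification at a type in $\VV$.

We recall from \cite{RSS} that modal types are closed under dependent products, dependent sums, identity types and pullbacks. A map is a \emph{$\modal$-equivalence} if $\modal$ sends it to an equivalence. This holds if and only if precomposition with it is an equivalence on maps into every modal type. Every $\modal$-connected map is a $\modal$-equivalence.

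\begin{defn}
The modality $\modal$ \emph{has an interval} if there is a $\modal$-connected type $J:\VV$ with points $j_0\neq j_1$.
\end{defn}

Nullification at any type with two distinct points is an example. Given propositional resizing, this includes nullification at $\Prop$.

\begin{lem}\label{lem:interval}
If $\modal$ has an interval, then $g(\bot)=g(\top)$ for every map $g$ from $\Prop$ to a modal type.
\end{lem}

\begin{proof}
The map $j\mapsto\neg(j=j_0)$ sends $j_0$ to $\bot$ and $j_1$ to $\top$. Its composite with $g$ is constant, since $J$ is $\modal$-connected.
\end{proof}

For a type $A$ we write $\Fam(A)$ for the type of families of small modal types over $A$. For any two families we write
\[
[E,N]\defeq\prod_{a:A}E(a)\to N(a).
\]
We say that $N$ is \emph{local} for a map $E\to E'$ if $[E',N]\to[E,N]$ is an equivalence. A subtype $\mathcal S$ of $\Fam(A)$ is \emph{reflective} if each $E:\Fam(A)$ has a map $u_E:E\to LE$, with $LE$ in $\mathcal S$, for which all members of $\mathcal S$ are local.

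\begin{lem}\label{lem:reflective}
If $\mathcal S$ is reflective, then $N$ belongs to $\mathcal S$ if and only if it is local for every $u_E$. In particular, $\mathcal S$ is closed under pullbacks and small products.
\end{lem}

\begin{proof}
If $N$ is local for $u_N$, then $u_N$ has a retraction $r$. From $u_Nru_N=u_N$ and locality of $LN$ we get $u_Nr=\id$, so $N\simeq LN$.
\end{proof}

\section{$\modal$-categories}

A \emph{reflexive graph} is a type $C$ with types $\hom(x,y)$ for $x,y:C$ and elements $\id_x:\hom(x,x)$. We write
\[
\Comp(x,y)\defeq\sum_{z:C}\hom(x,z)\times\hom(z,y),
\]
and we define $\lambda,\rho:\hom(x,y)\to\Comp(x,y)$ by $\lambda(f)\defeq(x,\id_x,f)$ and $\rho(f)\defeq(y,f,\id_y)$.

\begin{defn}
A \emph{$\modal$-category} is a reflexive graph whose hom types are modal, and for which $\lambda$ and $\rho$ are $\modal$-equivalences for all $x$ and $y$.
\end{defn}

Being a $\modal$-category is a proposition. The type of objects need not be modal. The opposite of a $\modal$-category is a $\modal$-category, so each statement below has a dual.

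\begin{defn}
Let $N$ be a family of modal types over a reflexive graph. An \emph{action} on $N$ consists of maps $f_*:N(x)\to N(y)$ for $f:\hom(x,y)$ and homotopies $(\id_x)_*\sim\id$. The family is \emph{covariant} if for each $x$ evaluation at $\id_x$ is an equivalence
\[
\ev_x:\Big(\prod_{y}\hom(x,y)\to N(y)\Big)\to N(x).
\]
The dual notion is called a \emph{presheaf}, and its action is written $f^*$.
\end{defn}

The next theorem is both a Yoneda lemma and an induction principle for arrows, as in \cite{RS}.

\begin{thm}[Arrow induction]\label{thm:yoneda}
A modal family over a $\modal$-category is covariant if and only if it has an action. In that case its type of actions is contractible.
\end{thm}

\begin{proof}
An action is the same as a section of each $\ev_x$. So a covariant family has a contractible type of actions.

Conversely, suppose that $N$ has an action, and let $\sigma(n)(y,f)\defeq f_*n$ be the corresponding section of $\ev_x$. Let $\theta_y\defeq(\eta\rho)^{-1}\circ\eta\lambda$, which is a self-equivalence of $\hom(x,y)$. Given $s$ in the domain of $\ev_x$, extend the map $(z,f,g)\mapsto g_*s(z,f)$ to $\hat s_y:\modal\Comp(x,y)\to N(y)$. Then
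\[
\sigma(\ev_x s)(y,f)=\hat s_y(\eta\lambda f)=\hat s_y(\eta\rho\,\theta_yf)=s(y,\theta_yf).
\]
So $\sigma\circ\ev_x$ is homotopic to precomposition with $\theta$. Both $\sigma\circ\ev_x$ and $\ev_x\circ\sigma$ are therefore equivalences, and hence so is $\ev_x$.
\end{proof}

\begin{cor}\label{cor:composition}
Let $C$ be a $\modal$-category.
\begin{enumerate}
\item Each $\hom(w,-)$ is covariant. The operation $g\circ f\defeq g_*f$ is unital and associative, so $h(w)\defeq\hom(-,w)$ is a presheaf. Any composition operation $\bullet$ with $\id\bullet\id=\id$ is homotopic to $\circ$.
\item Actions respect composition, and every fiberwise map between covariant families commutes with the actions.
\item Covariant families are closed under pullbacks and products.
\end{enumerate}
\end{cor}

\begin{proof}
For $f:\hom(w,x)$ and $g:\hom(x,y)$ put $g_*f\defeq(\eta\rho)^{-1}\eta(x,f,g)$. Then $\id_*f=f$, so this is an action. The remaining equations in (i) and (ii) take place in covariant families. By arrow induction it suffices to check each of them when the last arrow is an identity, where it is immediate. For $\bullet$ we apply arrow induction twice. Claim (iii) holds because the domain and codomain of $\ev_x$ preserve pullbacks and products, compatibly with $\ev_x$.
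\end{proof}

An arrow $f$ is \emph{invertible} if $f\circ-:h(x)\to h(y)$ is a fiberwise equivalence. This holds if and only if $f$ has a two-sided inverse. A $\modal$-category is \emph{univalent} if $x=y$ is equivalent to the type of invertible arrows by the canonical map. Since $[h(x),h(y)]\simeq\hom(x,y)$, this says that $h$ is an embedding.

\begin{lem}\label{lem:coyoneda}
Let $X$ be any family of types over a $\modal$-category, and put $TX(x)\defeq\sum_y\hom(x,y)\times X(y)$. The following are equivalent:
\begin{enumerate}
\item The family $\modal X$ is a presheaf.
\item The family $x\mapsto(X(x)\to M)$ is covariant for every modal type $M$.
\item The map $X(x)\to TX(x)$ given by $e\mapsto(x,\id_x,e)$ is a $\modal$-equivalence for each $x$.
\end{enumerate}
Moreover, $\modal TX$ is a presheaf, and every presheaf is local for $X\to\modal TX$.
\end{lem}

\begin{proof}
Under (i), precomposition is an action on the family in (ii). The evaluation map in (ii) is precomposition with the map in (iii), so (ii) and (iii) are equivalent. Composition of arrows gives an action on $\modal TX$, so (iii) implies (i). Finally, for a presheaf $N$ we have $[TX,N]\simeq\prod_y(X(y)\to[h(y),N])\simeq[X,N]$.
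\end{proof}

For a small $\modal$-category $C$, the presheaves thus form a reflective subtype $\Psh(C)$ of $\Fam(C)$.

A \emph{functor} between $\modal$-categories is a map of reflexive graphs: a map on objects, maps on hom types, and identifications $F(\id_x)=\id_{Fx}$. It is \emph{fully faithful} if the maps on hom types are equivalences.

\begin{prp}\label{prp:functor}
A function $F:C\to D$ between $\modal$-categories extends to a functor if and only if each $\hom(Fx,F-)$ is covariant. The type of extensions is then contractible. Functors preserve composition, and every family of arrows between two functors is natural.
\end{prp}

\begin{proof}
An extension gives the action $f_*g\defeq Ff\circ g$ on $\hom(d,F-)$ for any $d$. Conversely, the type of extensions is the product over $x$ of the fibers of $\ev_x$ at $\id_{Fx}$, for the families $\hom(Fx,F-)$. These fibers are contractible when the families are covariant. The last two claims follow by arrow induction.
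\end{proof}

To recognize a $\modal$-category we need not check associativity.

\begin{prp}\label{prp:criterion}
Let $C$ be a reflexive graph with modal hom types and a composition operation $\bullet$ such that $g\bullet\id=g$. If $\eta\lambda\sim\eta\rho$, then $C$ is a $\modal$-category. If $\modal$ has an interval, it suffices to give for each $f:\hom(x,y)$ a map $\Prop\to\Comp(x,y)$ with value $\lambda(f)$ at $\top$ and $\rho(f)$ at $\bot$.
\end{prp}

\begin{proof}
Extend $\bullet$ to $m:\modal\Comp(x,y)\to\hom(x,y)$. Then $m\circ\eta\lambda\sim\id$. Given $(z,f,g)$, consider the map $\modal\Comp(x,z)\to\modal\Comp(x,y)$ induced by $(w,a,b)\mapsto(w,a,g\bullet b)$. Applying it to $\eta\lambda(f)=\eta\rho(f)$ gives
\[
\eta(x,\id_x,g\bullet f)=\eta(z,f,g).
\]
Hence $\eta\lambda\circ m\sim\id$. So $\eta\lambda$ is an equivalence, and so is the homotopic map $\eta\rho$. The last claim follows from Lemma~\ref{lem:interval}.
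\end{proof}

\begin{eg}
The $\modal$-disk bundle of a type $A$ is the reflexive graph with $\hom(x,y)\defeq(\eta x=\eta y)$. The fibers of concatenation $\Comp(x,y)\to\hom(x,y)$ are $\modal$-disks, which are $\modal$-connected. Since $\lambda$ and $\rho$ are sections of this map, we have a $\modal$-category. Each family $\modal TX$ factors through $\eta$, and every modal family that factors through $\eta$ has an action by transport. So the presheaves are the families pulled back from modal families over $\modal A$. By the modal descent theorem \cite[Theorem 5.4]{CR}, these are the $\modal$-\'etale families.
\end{eg}

\section{Cocomplete $\modal$-categories}

From now on we assume that $\modal$ has an interval.

\begin{thm}\label{thm:families}
Let $\mathcal S$ be a subtype of $\Fam(A)$ that is closed under pullbacks and under the powers $E\mapsto E^P$ for $P:\Prop$. Then $\mathcal S$, with the hom types $[E,F]$, is a univalent $\modal$-category.
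\end{thm}

\begin{proof}
For $f:[E,F]$ and $P:\Prop$ consider the factorization of $f$
\[
E\xrightarrow{\ i\ }F\times_{F^P}E^P\xrightarrow{\ p\ }F,
\]
where $i$ is the gap map and $p$ is the projection. If $P$ is $\top$ then $i$ is an equivalence, so by univalence this element of $\Comp(E,F)$ equals $\lambda(f)$. If $P$ is $\bot$ then $p$ is an equivalence, so it equals $\rho(f)$. Proposition~\ref{prp:criterion} now applies. By Corollary~\ref{cor:composition} the composition is the usual one. So the invertible arrows are the fiberwise equivalences, and $\mathcal S$ is univalent.
\end{proof}

\begin{rmk}\label{rmk:sets}
The same proof shows that the ordinary presheaves of modal sets on a precategory, with their natural transformations, form a univalent $\modal$-category.

Up to size, the interval is necessary. Suppose that $\emptyset$ is modal and that the modal types form a $\modal$-category. Then $\Comp(\emptyset,1)$ is $\modal$-connected. This type is the universe of modal types, which has the distinct points $\emptyset$ and $1$.
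\end{rmk}

\begin{defn}
A \emph{coproduct} of a family $d:I\to D$ in a $\modal$-category is an object $c$ with arrows $\iota_k:\hom(d_k,c)$ such that
\[
\hom(c,w)\to\prod_{k:I}\hom(d_k,w)
\]
is an equivalence for all $w$. We call $D$ \emph{cocomplete} if it is univalent, has small hom types, and has coproducts indexed by all small types.

A family $i:A\to D$ is \emph{dense} if the functor $\nu:D\to\Fam(A)$ given by $\nu(d)\defeq\hom(i-,d)$ is fully faithful. We call $D$ \emph{bounded} if there merely exists a dense family with $A$ small.
\end{defn}

By Proposition~\ref{prp:functor}, the colimit of a functor out of a $\modal$-category is just the coproduct of its values. Density says that each $d$ is the coproduct of the objects $i(a)$, indexed by all arrows $i(a)\to d$.

Let $D$ be cocomplete and let $i:A\to D$ be any small family. For $E:\Fam(A)$ let $\ell(E)$ be the coproduct of the objects $i(a)$, indexed by $\sum_aE(a)$. Its inclusions form a map $u_E:E\to\nu\ell E$, and its universal property says that
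\begin{equation}\label{eq:nerve}
\hom(\ell E,d)\to[E,\nu d],\qquad g\mapsto\nu(g)\circ u_E,
\end{equation}
is an equivalence.

\begin{prp}\label{prp:bounded}
A $\modal$-category is bounded and cocomplete if and only if it is merely equivalent to a reflective subtype of $\Fam(A)$ for some small $A$.
\end{prp}

\begin{proof}
If $i$ is dense, then $\nu$ is an embedding by univalence, and \eqref{eq:nerve} shows that $u_E$ is a reflection onto its image. Conversely, a reflective subtype is a univalent $\modal$-category by Lemma~\ref{lem:reflective} and Theorem~\ref{thm:families}. The coproduct of families $N_k$ is $L(\modal\sum_kN_k)$. For $i(a)\defeq L(\modal(a=-))$ we have $[i(a),N]\simeq N(a)$ naturally in $N$, so $i$ is dense.
\end{proof}

\begin{thm}[Adjoint functor theorem]\label{thm:aft}
Let $D$ be bounded and cocomplete.
\begin{enumerate}
\item A presheaf $M$ on $D$ with small values is representable if it sends small coproducts to products.
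\item Let $F:D\to D'$ be a functor that preserves small coproducts, where $D'$ has small hom types. Then there is a functor $G$ with arrows $\varepsilon:\hom(FGd',d')$ such that $g\mapsto\varepsilon\circ Fg$ is an equivalence $\hom(d,Gd')\to\hom(Fd,d')$.
\end{enumerate}
\end{thm}

\begin{proof}
Representability is a proposition by univalence, so we may choose a small dense family $i$. Put $N\defeq M\circ i$. By density and the assumption on $M$, the action gives equivalences $M(d)\simeq[\nu d,N]$. The composite
\[
M(\ell E)\simeq[\nu\ell E,N]\to[E,N]
\]
is also an equivalence, since $\ell E$ is a coproduct. So $N$ is local for every $u_E$, and by Lemma~\ref{lem:reflective} it is of the form $\nu w$. Therefore $M(d)\simeq[\nu d,\nu w]\simeq\hom(d,w)$.

For (ii), let $Gd'$ represent $\hom(F-,d')$. The equivalence has the stated form by Corollary~\ref{cor:composition}(ii). The families $\hom(d,G-)\simeq\hom(Fd,-)$ are covariant, so $G$ is a functor.
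\end{proof}

\section{Coherent diagrams}

Classically, presheaf categories are characterized by having atomic generators; see \cite[Corollary 5.1.6.11]{HTT}. We can now turn this characterization into a definition.

\begin{defn}\label{defn:small}
Let $D$ be a cocomplete $\modal$-category. A family $y:A\to D$ is a family of \emph{atomic generators} if:
\begin{enumerate}
\item for every small coproduct $c$ of objects $d_k$ and every $a:A$, the map
\[
\sum_k\hom(ya,d_k)\to\hom(ya,c)
\]
is a $\modal$-equivalence;
\item an arrow $f$ is invertible whenever $\hom(ya,f)$ is an equivalence for all $a$.
\end{enumerate}
A \emph{small $\infty$-category} consists of a type $A:\VV$, a bounded cocomplete $\modal$-category $D$ with objects in $\UU^+$, and atomic generators $y:A\to D$ such that each $\hom(ya,yb)$ is equivalent to a type in $\VV$. It is \emph{univalent} if $y$ is an embedding.
\end{defn}

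Here $A$ is the type of objects, the types $\hom(ya,yb)$ are the hom types, and $D$ is the category of presheaves. Our first goal is to show that every family of objects in a small $\modal$-category has such a category of presheaves.

Fix a small $\modal$-category $Q$ and a small family $q:A\to Q$. A map of presheaves on $Q$ is an \emph{$A$-equivalence} if it is an equivalence at each $qa$. A presheaf $N$ is \emph{$A$-local} if $[-,N]$ inverts all $A$-equivalences, and \emph{$A$-projective} if $[N,-]$ does. We write $\Psh(Q|A)$ for the type of $A$-local presheaves. By the argument of Lemma~\ref{lem:reflective} and its dual, an $A$-equivalence between two $A$-local presheaves, or between two $A$-projective presheaves, is an equivalence.

Call a family $X$ of small types over $Q$ \emph{cellular} if $\modal X$ is an $A$-projective presheaf.

\begin{lem}\label{lem:cellular}
Each $h(qa)$ is cellular. Cellular families are closed under $\modal$, small sums, pushouts and sequential colimits.
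\end{lem}

\begin{proof}
We have $[h(qa),N]\simeq N(qa)$ naturally in the presheaf $N$. For modal $M$, the operations $X\mapsto[X,N]$ and $X\mapsto(X(-)\to M)$ turn sums, pushouts and sequential colimits into products, pullbacks and limits of towers. These limits preserve equivalences and covariant families. Now apply Lemma~\ref{lem:coyoneda}.
\end{proof}

The following resolution is modelled on the join construction \cite{Rij}. It replaces the bar construction, which would require infinitely many coherences.

\begin{lem}\label{lem:resolution}
For every $E:\Psh(Q)$ we can construct an $A$-projective presheaf $cE$ and an $A$-equivalence $cE\to E$.
\end{lem}

\begin{proof}
For a presheaf $X$ put
\[
BX(x)\defeq\sum_{a:A}X(qa)\times\hom(x,qa).
\]
This family is cellular. The action gives $\varepsilon:BX\to X$, which is natural in $X$ by Corollary~\ref{cor:composition}. At $qa$ it has the section $s(e)\defeq(a,e,\id)$.

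We define $A$-projective presheaves $X_n$ with maps $p_n:X_n\to E$. Let $X_0$ be constant at $\modal\emptyset$, and let $X_{n+1}$ be obtained by applying $\modal$ to the pushout of
\[
X_n\xleftarrow{\ \varepsilon\ }BX_n\xrightarrow{\ Bp_n\ }BE.
\]
The map $p_{n+1}$ is induced by $p_n$, the map $\varepsilon:BE\to E$, and naturality. Let $t_n:X_n\to X_{n+1}$ be the canonical map and put $cE\defeq\modal\operatorname{colim}_nX_n$. This is an $A$-projective presheaf by Lemma~\ref{lem:cellular}, and the $p_n$ induce $p:cE\to E$.

Fix $a$, and let $\sigma_n:E(qa)\to X_{n+1}(qa)$ be $s$ followed by the map $BE\to X_{n+1}$. Since $s$ is a section of $\varepsilon$, at $qa$ we have
\[
t_n\sim\sigma_n\circ p_n\qquad\text{and}\qquad p_{n+1}\circ\sigma_n\sim\id.
\]
So $\operatorname{colim}_nX_n(qa)$ is the colimit of the sequence
\[
X_0(qa)\to E(qa)\to X_1(qa)\to E(qa)\to\cdots,
\]
in which the composites $E(qa)\to E(qa)$ are equivalences. Hence the map $E(qa)\to X_1(qa)\to cE(qa)$ is an equivalence. It is a section of $p$, so $p$ is an equivalence at $qa$.
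\end{proof}

\begin{thm}\label{thm:existence}
The subtype $\Psh(Q|A)$ of $\Fam(Q)$ is reflective, and the reflection $N\to RN$ of a presheaf is an $A$-equivalence. The objects $ya\defeq Rh(qa)$ are atomic generators, and the functor $Rh$ gives equivalences $\hom(qa,qb)\simeq[ya,yb]$.
\end{thm}

\begin{proof}
By projectivity, $[ch(x),ch(-)]\simeq[ch(x),h(-)]$ is covariant. So $x\mapsto ch(x)$ is a functor $Q\to\Psh(Q)$, and
\[
RN(x)\defeq[ch(x),N]
\]
is a presheaf. The maps $ch(x)\to h(x)$ give a map $N\to RN$, natural in $N$. It is an $A$-equivalence, because $ch(qa)\to h(qa)$ is an $A$-equivalence between $A$-projective presheaves.

Next we show that $RN$ is $A$-local. Currying gives $[E,RN]\simeq[SE,N]$ naturally in $E$, where
\[
SE(z)\defeq\modal\sum_{x:Q}E(x)\times ch(x)(z).
\]
This is an $A$-projective presheaf by Lemma~\ref{lem:cellular}. For a presheaf $E$, Lemma~\ref{lem:coyoneda} gives $SE(qa)\simeq\modal TE(qa)\simeq E(qa)$ naturally in $E$. So $S$ sends $A$-equivalences to $A$-equivalences between $A$-projective presheaves, which are equivalences. Thus $RN$ is $A$-local, and $N\to RN$ is a reflection. Composing with the reflection onto $\Psh(Q)$ proves the first claim.

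For $A$-local $N$ we have $[ya,N]\simeq N(qa)$ naturally, which gives condition (ii) of Definition~\ref{defn:small}. The coproduct of objects $N_k$ is $R$ applied to the presheaf $\modal\sum_kN_k$. Its value at $qa$ is $\modal\sum_kN_k(qa)$, which gives condition (i). Finally, $[ya,yb]\simeq Rh(qb)(qa)\simeq\hom(qa,qb)$. By naturality of $N\to RN$, this equivalence is inverse to the action of $Rh$ on arrows.
\end{proof}

\begin{cor}\label{cor:colimit}
Regard a small modal type $X$ as a constant presheaf, and call $RX$ the constant diagram. Every $N:\Psh(Q|A)$ has a limit and a colimit:
\[
[RX,N]\simeq\Big(X\to\prod_{x:Q}N(x)\Big),\qquad
[N,RX]\simeq\Big(\modal\sum_{x:Q}cN(x)\to X\Big).
\]
\end{cor}

\begin{proof}
We have $[RX,N]\simeq[X,N]$ and $[N,RX]\simeq[cN,RX]\simeq[cN,X]$.
\end{proof}

We turn to uniqueness.

\begin{prp}\label{prp:recognition}
Let $D$ be cocomplete, and let $j:Q\to D$ be a fully faithful functor such that $jq$ is a family of atomic generators. Then $\nu(d)\defeq\hom(j-,d)$ is fully faithful, with image $\Psh(Q|A)$. In particular, $D$ is bounded.
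\end{prp}

\begin{proof}
We use \eqref{eq:nerve} for the family $j$. Each $\nu d$ is a presheaf. By condition (i) and full faithfulness of $j$ we have $\nu\ell E(qa)\simeq\modal TE(qa)$, and under this equivalence $u_E$ is the map of Lemma~\ref{lem:coyoneda}. So $u_E$ is an $A$-equivalence for every presheaf $E$.

Let $\varepsilon:\ell\nu d\to d$ satisfy $\nu(\varepsilon)\circ u_{\nu d}=\id$. Then $\nu(\varepsilon)$ is an $A$-equivalence, so $\varepsilon$ is invertible by condition (ii). This says that $j$ is dense.

For an $A$-equivalence $\alpha:E\to E'$, let $\ell\alpha$ satisfy $\nu(\ell\alpha)\circ u_E=u_{E'}\circ\alpha$. Then $\ell\alpha$ is invertible by condition (ii), so \eqref{eq:nerve} shows that each $\nu d$ is $A$-local. Conversely, if $N$ is $A$-local, then $u_N$ is an $A$-equivalence between $A$-local presheaves. Hence $N\simeq\nu\ell N$.
\end{proof}

\begin{defn}
Let $K$ be a precategory in the sense of \cite{UFP}, with type of objects $A:\VV$ and modal hom sets $K(a,b):\VV$. A \emph{presheaf category on $K$} is a small $\infty$-category $(A,D,y)$ with equivalences $K(a,b)\simeq\hom(ya,yb)$ that preserve identities and composition. We denote these equivalences by $y$ too.
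\end{defn}

\begin{thm}\label{thm:unique}
The type of presheaf categories on $K$ is contractible.
\end{thm}

In other words, the small $\infty$-categories whose hom types are sets are exactly the precategories with modal hom sets.

\begin{proof}
Let $\widehat K$ be the category of ordinary presheaves on $K$ with values in the modal sets of $\VV$. It is a small $\modal$-category by Remark~\ref{rmk:sets}. Let $q:K\to\widehat K$ be the ordinary Yoneda embedding. By Theorem~\ref{thm:existence} and Proposition~\ref{prp:bounded}, $\Psh(\widehat K|A)$ is a presheaf category on $K$. It remains to show that any two are equal.

Let $(D,y)$ be one. We extend $y$ to $\widehat K$. For $V:\widehat K$ and $d:D$, let $M_V(d)$ be the set of families of maps $\alpha_a:\hom(ya,d)\to V(a)$ such that
\[
\alpha_a(g\circ yk)=V(k)(\alpha_b(g))\qquad\text{for all }k:K(a,b),\ g:\hom(yb,d).
\]
Then $M_V$ is a presheaf on $D$. It sends small coproducts to products. Indeed, $V(a)$ is modal and the displayed equation is a modal proposition. So by condition (i) of Definition~\ref{defn:small}, both $\alpha$ and the equation can be given on the summands.

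By Theorem~\ref{thm:aft}, $M_V$ is represented by an object $jV$, with a universal element $\omega_V:M_V(jV)$. The ordinary Yoneda lemma gives $M_V(ya)\simeq V(a)$, so $\omega_V$ is a natural bijection $\hom(y-,jV)\simeq V$. It follows that
\[
\hom(W,V)\to M_V(jW)\simeq\hom(jW,jV),\qquad\beta\mapsto\beta\circ\omega_W,
\]
is an equivalence that preserves identities. Thus $j:\widehat K\to D$ is a fully faithful functor.

The inverse of $y$ on arrows is an element of $M_{qa}(ya)$. It classifies an arrow $e_a:ya\to j(qa)$, which is invertible by condition (ii). For $k:K(a,b)$, the arrows $j(qk)\circ e_a$ and $e_b\circ yk$ both classify the element $g\mapsto k\circ y^{-1}(g)$ of $M_{qb}(ya)$, so they are equal. By univalence of $D$ we may therefore assume that $y$ is $jq$, both on objects and on arrows.

Now Proposition~\ref{prp:recognition} gives an equivalence of reflexive graphs $\nu:D\to\Psh(\widehat K|A)$. Since $j$ is fully faithful, $\nu j$ is equal to $h$ on objects, and hence as a functor by Proposition~\ref{prp:functor}. By univalence, $(D,y)$ is equal to $(\Psh(\widehat K|A),hq)$. The latter does not depend on $(D,y)$, and all the remaining conditions are propositions.
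\end{proof}

\section{Segal objects}

We now interpret the definitions in an $\infty$-topos $\EE$ with a modality, as in \cite{Shu19} and \cite[Appendix A]{RSS}. The universes are object classifiers for inaccessible cardinals. We take them closed under the fiberwise modality and under countable limits. The hypotheses below are inherited by slices of $\EE$, so the results hold in every context.

A reflexive graph denotes a functor $\Delta_{\leq1}^{\op}\to\EE$. A \emph{Segal object} is a simplicial object $C$ for which the maps $C_n\to C_1\times_{C_0}\dots\times_{C_0}C_1$ are equivalences. We call it \emph{locally modal} if $C_1\to C_0\times C_0$ is a modal map. Complete Segal objects \cite{Rez} are the internal $\infty$-categories of $\EE$.

We use the following description, due to Haugseng \cite[Propositions 2.12 and 3.12]{Hau}. The functor $C\mapsto C_0$ on Segal objects is a cartesian fibration, and the reindexing $F^*D$ along $F:A\to D_0$ is given by pulling back $D_n$ along $A^{n+1}\to D_0^{n+1}$. The fiber over $A$ is the $\infty$-category of associative algebras in $\EE_{/A\times A}$, where the tensor product is composition of spans.

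The next theorem does not need an interval. It is an instance of the principle that an idempotent object has a unique algebra structure \cite{BD}, \cite[Section 4.8.2]{HA}.

\begin{thm}\label{thm:segal}
\leavevmode
\begin{enumerate}
\item Every $\modal$-category in $\EE$ is the underlying graph of a Segal object.
\item Let $C$ be a Segal object whose graph is a $\modal$-category, and let $D$ be a locally modal Segal object. Then the space of simplicial maps $C\to D$ is equivalent, by restriction, to the space of maps of reflexive graphs.
\end{enumerate}
Thus the $\infty$-category of $\modal$-categories is a full subcategory of that of Segal objects. The univalent $\modal$-categories are those whose Segal object is complete.
\end{thm}

\begin{proof}
Fix an object $A$, and let $\mathcal M\subseteq\EE_{/A\times A}$ consist of the modal maps. Fiberwise $\modal$-equivalences are stable under binary products and dependent sums, and hence under tensoring on either side. By \cite[Proposition 2.2.1.9]{HA}, $\mathcal M$ is monoidal with
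\[
(H\otimes H')(x,y)=\modal\sum_zH(x,z)\times H'(z,y),
\]
and its algebras are the algebras in $\EE_{/A\times A}$ that lie in $\mathcal M$. So they are the locally modal Segal objects on $A$. The $\infty$-category $\mathcal M$ is cocomplete, and $\otimes$ preserves colimits in each variable.

A reflexive graph on $A$ with modal hom types is a map $e:\mathbf 1\to H$ from the unit of $\mathcal M$. It is a $\modal$-category precisely when $e\otimes H$ and $H\otimes e$ are equivalences.

The forgetful functor from algebras to objects under $\mathbf 1$ has a left adjoint $\Phi$, the operadic left Kan extension along $\mathbb E_0\to\mathrm{Assoc}$ \cite[Corollary 3.1.3.5]{HA}. By \cite[Propositions 3.1.1.15 and 3.1.1.16]{HA}, its underlying object is
\[
\Phi(H)=\operatorname*{colim}_{I\in\mathcal I}H^{\otimes I}.
\]
Here $\mathcal I$ is the category of finite linearly ordered sets and monotone injections, which act by inserting $e$. The unit $H\to\Phi(H)$ is the inclusion of the term with one factor.

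The nonempty sets span the category $\Delta_{\mathrm{inj}}\subseteq\mathcal I$, which is weakly contractible \cite[Lemma 6.5.3.7]{HTT}. It is cofinal: the comma category under a nonempty set has an initial object, and the comma category under the empty set is $\Delta_{\mathrm{inj}}$. Every morphism of $\Delta_{\mathrm{inj}}$ acts by a composite of maps that insert $e$ next to a factor $H$. For a $\modal$-category these are equivalences. So the diagram on $\Delta_{\mathrm{inj}}$ is constant, and $H\to\Phi(H)$ is an equivalence. This proves (i).

For $C$ as in (ii), take $A=C_0$. The triangle identity shows that the counit $\Phi(C_1)\to C$ is an equivalence. Hence for every $F:A\to D_0$ the restriction map
\[
\Map_{\mathrm{Alg}(\mathcal M)}(C,F^*D)\to\Map_{\mathcal M_{\mathbf 1/}}(C_1,(F^*D)_1)
\]
is an equivalence. These are the maps induced by the map in (ii) on the fibers over $\Map(C_0,D_0)$, so (ii) follows.

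Finally, the composition of $C$ agrees with that of Corollary~\ref{cor:composition}, by the uniqueness stated there. So the two notions of invertible arrow agree, and univalence is completeness.
\end{proof}

A complete Segal object $C$ gives an $\infty$-category $C(\Gamma)$ for each $\Gamma\in\EE$, presented by $\Map(\Gamma,C_\bullet)$. It \emph{has pullbacks} if each $C(\Gamma)$ has pullbacks and the restriction functors preserve them. It \emph{has products over propositions} if restriction along each monomorphism $m$ has a right adjoint $m_*$ that commutes with base change.

\begin{prp}\label{prp:complete}
Suppose that $\modal$ has an interval. If a locally modal complete Segal object has pullbacks and products over propositions, or the dual colimits, then its graph is a $\modal$-category.
\end{prp}

\begin{proof}
Let $\Gamma=C_1\times\Prop$, let $f:x\to y$ be the generic arrow in $C(\Gamma)$, and let $m$ be the inclusion of $C_1\times\{\top\}$. Factor $f$ as
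\[
x\to y\times_{m_*m^*y}m_*m^*x\to y.
\]
This triangle is a map $\Gamma\to C_2$ over $C_0\times C_0$. Over $\top$ the map $m$ becomes an identity, so the first arrow is invertible. Over $\bot$ the domain of $m$ becomes empty, so the second arrow is invertible. By completeness, the two restrictions are homotopic over $C_0\times C_0$ to the degeneracies $\lambda$ and $\rho$. Now apply Proposition~\ref{prp:criterion}.
\end{proof}

Let $\mathbf U$ be the internal $\infty$-category with $\mathbf U(\Gamma)$ the $\infty$-category of small modal maps into $\Gamma$, and define $\mathbf V\subseteq\mathbf U$ likewise from $\VV$. We use three facts about internal $\infty$-categories \cite{Mar,MW}. They form a cartesian closed $\infty$-category. Limits, colimits and equivalences in functor categories are pointwise. The Yoneda functor $y$ is fully faithful, and $\hom(ya,X)\simeq X(a)$ naturally in $a$ and in the presheaf $X$.

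\begin{thm}\label{thm:small}
Suppose that $\modal$ has an interval. The space of univalent small $\infty$-categories in $\EE$, in the sense of Definition~\ref{defn:small}, is equivalent to the space of locally modal complete Segal objects $C$ with $C_0$ and $C_1$ in $\VV$. The $\modal$-category $D$ corresponding to $C$ is the graph of $\Fun(C^{\op},\mathbf U)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:segal}, a univalent small $\infty$-category is a fully faithful functor $v:C\to D$ of complete Segal objects that satisfies certain properties. We send it to $C$. We must show that the fiber over each $C$ is inhabited, is connected, and has a contractible loop space.

Put $D'=\Fun(C^{\op},\mathbf U)$ and $Q=\Fun(C^{\op},\mathbf V)$. The hom objects of $D'$ are countable limits of dependent products, indexed by the $C_n$, of function types between small modal types. So they are small and modal. The object of objects of $Q$ is a countable limit of the objects $\mathbf V_n^{C_k}$, so it is small. Both $Q$ and $D'$ are $\modal$-categories by Proposition~\ref{prp:complete}. Coproducts in $D'$ are given pointwise by $\modal\sum$, so the Yoneda lemma shows that the representables are atomic generators. They lie in $Q$, so $D'$ is bounded by Proposition~\ref{prp:recognition}. Hence $(D',y)$ is a point of the fiber.

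Let $(D,v)$ be another point. The functor $F:D\to D'$ given by $Fd=\hom(v-,d)$ satisfies $Fv\simeq y$, and it induces equivalences $\hom(va,d)\simeq\hom(ya,Fd)$. By the two conditions of Definition~\ref{defn:small}, it preserves small coproducts and reflects invertibility. So it has a right adjoint $G$ by Theorem~\ref{thm:aft}. The composite
\[
\hom(va,GX)\simeq\hom(ya,FGX)\xrightarrow{\ \varepsilon\circ-\ }\hom(ya,X)
\]
is the equivalence of the adjunction, so the counit $\varepsilon$ is invertible. The unit is then invertible as well, by the triangle identity and because $F$ reflects invertibility. So $F$ is an equivalence under $C$, and the fiber is connected.

The loop space at $(D',y)$ is the fiber over $y$ of the restriction map $r:\mathrm{Aut}(D')\to\Map(C,D')$. By the Yoneda lemma for the opposite of $D'$, the map
\[
b:\Map(C,D')\to\Map(C^{\op}\times D',\mathbf U)\simeq\Map(D',D'),\qquad w\mapsto\hom(w-,-),
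\]
is a monomorphism of spaces. The hom functor is invariant under the action of $\mathrm{Aut}(D')$, so
\[
br(\Psi)=\hom(\Psi y-,-)\simeq\hom(y-,\Psi^{-1}-)\simeq\Psi^{-1}
\]
naturally in $\Psi$. Thus $br$ is a monomorphism too. It follows that $r$ is a monomorphism, and its fiber over $y$ is contractible.
\end{proof}

\begin{cor}\label{cor:diagrams}
Suppose that the precategory $K$ of Theorem~\ref{thm:unique} denotes the constant internal category on a countable ordinary category, also written $K$. Then its presheaf category denotes the internal $\infty$-category
\[
\Gamma\mapsto\Fun(K^{\op},\mathbf U(\Gamma))
\]
of homotopy coherent diagrams. For $V:\widehat K$, the presheaf $h(V)$ denotes the diagram $V$.
\end{cor}

\begin{proof}
As above, this internal $\infty$-category is a cocomplete $\modal$-category in which the representables are atomic generators. It contains $\widehat K$ as a full subcategory. Proposition~\ref{prp:recognition} identifies its graph with $\Psh(\widehat K|A)$, sending $V$ to $h(V)$. By Theorem~\ref{thm:segal}, this is an equivalence of Segal objects.
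\end{proof}

\section{Applications in real cohesion}\label{sec:cohesion}

We work in real-cohesive homotopy type theory \cite{Shu18}, with Axiom $\mathrm R\flat$ and propositional resizing, as in \cite[Section 8]{CR}. The shape modality $\shape$ is nullification at the Dedekind reals $\mathbb R$, and its modal types are the discrete types. It has the interval $\mathbb R$, with the points $0\neq1$. Since $\mathbb N$ is discrete, the simplex category $\Delta$ has discrete hom sets. These are the only facts about cohesion that we need. In particular, no variable below has to be crisp.

\begin{defn}
A \emph{simplicial discrete type} is an object of the presheaf category $\Psh(\widehat\Delta|\mathbb N)$ on $\Delta$. Its \emph{realization} is its colimit, given by Corollary~\ref{cor:colimit}.

Let $\mathrm{Sp}^n\subseteq\Delta^n$ be the spine, and let $\mathrm{Iso}$ be the nerve of the free isomorphism. We define $\Cat$ to be the type of simplicial discrete types that are local for the maps
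\[
h(\mathrm{Sp}^n)\to h(\Delta^n)\quad(n\geq2)\qquad\text{and}\qquad h(\mathrm{Iso})\to h(\Delta^0).
\]
\end{defn}

\begin{thm}
\leavevmode
\begin{enumerate}
\item With fiberwise maps as arrows, $\Cat$ is a univalent $\shape$-category with pullbacks and small products.
\item In an $\infty$-topos model $\EE$, it denotes the internal $\infty$-category whose value at $\Gamma$ consists of the complete Segal objects in $\mathbf U(\Gamma)$.
\item Suppose that the constant sheaf functor identifies spaces with the discrete objects of $\EE$, as for sheaves on Euclidean spaces. Then the global sections of $\Cat$ form the usual $\infty$-category of small $\infty$-categories.
\end{enumerate}
\end{thm}

\begin{proof}
Locality conditions are preserved by pullbacks and products, so (i) follows from Theorem~\ref{thm:families}. Under Corollary~\ref{cor:diagrams}, the two locality conditions become the Segal condition and completeness, which gives (ii). For (iii), take $\Gamma=1$. We obtain the $\infty$-category of small complete Segal spaces \cite{Rez}.
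\end{proof}

The same proof applies to any structure that is defined as a presheaf on a countable category with finite hom sets, local for given maps of set-valued presheaves. This covers $E_\infty$-monoids as $\Gamma$-spaces, $(\infty,n)$-categories as $\Theta_n$-spaces, and $\infty$-operads as complete dendroidal Segal spaces.

\begin{rmk}\label{rmk:base}
The definitions, and parts (i) and (ii), apply to any modality with an interval for which $\mathbb N$ is modal. Let $\mathcal X$ be any $\infty$-topos, and consider nullification at $\Delta^1$ in $\Fun(\Delta^{\op},\mathcal X)$. A null object is constant, because $\Delta^n$ is a retract of $(\Delta^1)^n$. A constant object is null, because $\Delta^1\times\Delta^n$ is weakly contractible. So the modal objects form $\mathcal X$, and the global sections of $\Cat$ are the small internal $\infty$-categories of $\mathcal X$. Lord obtains models of the parametricity axiom in a similar way.
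\end{rmk}

\section{Conclusion}

For a modality with an interval, both $\infty$-categories and their presheaves can be defined by finitely much data and a property. The comparison with Segal objects is a theorem about models. We have not proved inside type theory that the complete Segal types of Section~\ref{sec:cohesion} agree, up to size, with the univalent small $\infty$-categories whose type of objects is modal. Such a proof would extend Theorem~\ref{thm:unique} to untruncated hom types, and it seems the natural next step towards an internal straightening theorem for cocartesian fibrations.

\begin{thebibliography}{ACKS}

\bibitem[Abe]{Abe} C. B. Aberl\'e, \emph{Coherence from Cayley: a solution to the coherence problem in homotopy type theory (plus one axiom)}, arXiv:2612.38271, 2026.

\bibitem[ACKS]{ACKS} D. Annenkov, P. Capriotti, N. Kraus and C. Sattler, \emph{Two-level type theory and applications}, Math. Structures Comput. Sci. 33 (2023).

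\bibitem[BD]{BD} M. Boyarchenko and V. Drinfeld, \emph{Character sheaves on unipotent groups in positive characteristic: foundations}, Selecta Math. 20 (2014).

\bibitem[CR]{CR} F. Cherubini and E. Rijke, \emph{Modal descent}, Math. Structures Comput. Sci. 31 (2021).

\bibitem[FRR]{FRR} P. Freyd, E. Robinson and G. Rosolini, \emph{Dinaturality for free}, in: Applications of Categories in Computer Science, Cambridge University Press, 1992.

\bibitem[GWB]{GWB} D. Gratzer, J. Weinberger and U. Buchholtz, \emph{The $\infty$-category of $\infty$-categories in simplicial type theory}, arXiv:2602.02218, 2026.

\bibitem[Hau]{Hau} R. Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. 149 (2021), arXiv:1901.08264.

\bibitem[KS]{KS} A. Kolomatskaia and M. Shulman, \emph{Displayed type theory and semi-simplicial types}, arXiv:2311.18781.

\bibitem[Lor]{Lor} J. Lord, work on the parametricity axiom, 2025 and 2026, as described in \cite[Section 3.3]{Abe}.

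\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mar]{Mar} L. Martini, \emph{Yoneda's lemma for internal higher categories}, arXiv:2103.17141.

\bibitem[MW]{MW} L. Martini and S. Wolf, \emph{Colimits and cocompletions in internal higher category theory}, arXiv:2111.14495.

\bibitem[Rez]{Rez} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[RS]{RS} E. Riehl and M. Shulman, \emph{A type theory for synthetic $\infty$-categories}, Higher Structures 1 (2017).

\bibitem[Rij]{Rij} E. Rijke, \emph{The join construction}, arXiv:1701.07538.

\bibitem[RSS]{RSS} E. Rijke, M. Shulman and B. Spitters, \emph{Modalities in homotopy type theory}, Log. Methods Comput. Sci. 16 (2020).

\bibitem[Shu18]{Shu18} M. Shulman, \emph{Brouwer's fixed-point theorem in real-cohesive homotopy type theory}, Math. Structures Comput. Sci. 28 (2018).

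\bibitem[Shu19]{Shu19} M. Shulman, \emph{All $(\infty,1)$-toposes have strict univalent universes}, arXiv:1904.07004.

\bibitem[UFP]{UFP} The Univalent Foundations Program, \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}, Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
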